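\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{introcon}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introdefn}{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{thm}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\F{\mathbf{F}}
\def\Ftwo{\F_2}
\def\O{\mathcal{O}}
\def\q{\mathfrak{q}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\Sel{\mathrm{Sel}}
\def\cores{\mathrm{cor}}
\newcommand{\symb}[2]{\langle #1,#2\rangle}

\title[Near-companion curves via quadratic reciprocity]
{$2$-Selmer near-companion curves via quadratic reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu proved that two elliptic curves over a number field have isomorphic
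$2$-torsion modules if the $2$-Selmer ranks of their quadratic twists stay
within a bounded distance of each other. We give a short proof, based on
Dirichlet's theorem and quadratic reciprocity in one auxiliary field. It uses
no duality theorem, and a single construction covers every Galois action on
the $2$-torsion.
\end{abstract}

\maketitle

\section*{Introduction}
In \cite{companion}, Mazur and Rubin ask how much of an elliptic curve is
determined by the Selmer ranks of its quadratic twists. For an elliptic curve
$C$ over a number field $K$ and a prime $p$, put
$r_p(C):=\dim_{\F_p}\Sel_p(C/K)$. For $d\in K^\times$, let $C^d$ be the twist
of $C$ by the character of $K(\sqrt d)/K$. Every quadratic character of the
absolute Galois group $G_K$ arises in this way. The following definition and
conjecture are the prime case of those in \cite[\S7]{companion}.

\begin{introdefn}
Two elliptic curves $E$ and $A$ over $K$ are {\em $p$-Selmer near-companions}
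if $r_p(E^d)-r_p(A^d)$ is a bounded function of $d\in K^\times$.
\end{introdefn}

\begin{introcon}[Mazur--Rubin]
If $E$ and $A$ are $p$-Selmer near-companions, then the $G_K$-modules $E[p]$
and $A[p]$ are isomorphic.
\end{introcon}

The case $p=2$ is the main theorem of \cite{yu}, and our purpose is to give a
simpler proof of it.

\begin{introthm}[Yu]
\label{main}
Let $K$ be any number field. If $E$ and $A$ are $2$-Selmer near-companions over
$K$, then the $G_K$-modules $E[2]$ and $A[2]$ are isomorphic.
\end{introthm}

Yu changes the Selmer conditions one prime at a time, in the manner of
\cite{MR,KMR}. He controls each step by Poitou--Tate duality and by counting
Lagrangian subspaces for the quadratic forms of \cite{PR}. There are three
constructions, according to the degrees of $K(E[2])$ and $K(A[2])$. Kim
\cite{kim} adapts this strategy to twists of odd prime order, and an analogue
of the theorem for modular forms is given in \cite{AJS}.

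Theorem \ref{main} is insensitive to bounded errors, and we take advantage of
this by not computing any Selmer rank exactly. We prove the following
statement, in which $C[2]^\sigma$ is the subspace of $C[2]$ fixed by $\sigma$.

\begin{introthm}
\label{formula}
For any elliptic curves $E$ and $A$ over a number field $K$, there is a
constant $\kappa=\kappa(E,A,K)$ with the following property. For every
$\sigma\in G_K$ and every even $n>0$, there exists $d\in K^\times$ such that
$$
\big|\,r_2(C^d)-n\dim_{\Ftwo}C[2]^\sigma\,\big|\le\kappa
\qquad\text{for both } C=E \text{ and } C=A.
$$
\end{introthm}

\begin{introcor}
\label{onesided}
If $K(A[2])\not\subset K(E[2])$, then $r_2(E^d)-r_2(A^d)$ is not bounded above.
\end{introcor}

The corollary gives Theorem \ref{main}, and also the signed versions
\cite[Theorems 3 and 4]{yu} (see Remark \ref{signed}).

Here is the idea of the proof. We take $d$ to be a product of $n$ primes that
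split completely in a Galois extension of $K$ containing $E[4]$ and $A[4]$,
with group $G$. Up to a bounded error, $r_2(C^d)$ is then the nullity on
$C[2]^n$ of an $n\times n$ matrix of residue symbols. The matrix has entries in
$\Ftwo[G]$, and it is the same for both curves. Dirichlet's theorem lets us
prescribe the entries above the diagonal. It does not let us prescribe the
diagonal entries, which are the spins of the primes, but a pigeonhole argument
makes them all equal to one unknown element $s$. We then add $s$ to all the
other entries as well. A constant matrix has rank at most $2$ on $C[2]^n$, so
$s$ disappears into the error term.

Matrices of residue symbols go back to R\'edei \cite{redei}, and Monsky used
them for $2$-Selmer groups in the appendix to \cite{HB}. Spins, and their
effect on Selmer ranks, are due to Friedlander, Iwaniec, Mazur and Rubin
\cite{FIMR}. Smith \cite[\S\S3--4]{smith} describes Selmer groups of twists by
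symbols and spins in great generality. Our Proposition \ref{matrix} is a rough
form of that description, which we prove directly. The pigeonhole argument is
modeled on the proof that one part of any finite partition of the random graph
is again the random graph (see \cite{cameron}). Khare, Larsen and Ramakrishna
\cite{KLR} use a related argument to handle the value of a cohomology class at
its own ramified prime. Our contribution is to combine these ideas with the
constant matrix to obtain Theorem \ref{formula}.

Section 1 lists the classical facts that we use and defines the symbols.
Section 2 compares Selmer ranks with nullities, and Section 3 constructs the
primes. The results above are deduced in Section 4.


\section{Preliminaries}
Throughout, $E$ and $A$ are elliptic curves over a number field $K$, and all
dimensions are over $\Ftwo$. Put
$$
F:=K(\sqrt{-1},E[4],A[4]),\qquad G:=\Gal(F/K).
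$$
Fix a finite set $S$ of places of $K$ that contains the infinite places, the
primes above $2$, the primes ramified in $F$, and the bad primes of $E$ and $A$.

Recall that $\Sel_2(C/K)$ consists of the classes in $H^1(K,C[2])$ whose
restriction at each place $v$ lies in the {\em Kummer image}, that is, the
image of the injection $C(K_v)/2C(K_v)\to H^1(K_v,C[2])$. We need only the
following standard facts about descent.

\begin{lem}
\label{descent}
Let $C$ be an elliptic curve over $K$, and let $\q\nmid2$ be a prime of $K$.
\begin{enumerate}
\item The Kummer image at $\q$ has the same order as $C(K_\q)[2]$.
\item If $C$ has good reduction at $\q$, the Kummer image at $\q$ is the group
of unramified classes.
\item Each $H^1(K_v,C[2])$ is finite, and so is the group of classes in
$H^1(K,C[2])$ that are unramified outside a given finite set of places.
\end{enumerate}
\end{lem}

\begin{proof}
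See \cite[Lemma I.3.3]{milne} for (i), \cite[Lemma 4.1]{cassels} for (ii), and
\cite[Theorem 7.1.8]{NSW} and \cite[Lemma X.4.3]{silverman} for (iii).
\end{proof}

The next observation is also the starting point of \cite{yu}.

\begin{lem}
\label{fields}
If $K(E[2])=K(A[2])$, then $E[2]\cong A[2]$ as $G_K$-modules.
\end{lem}

\begin{proof}
The Galois group of the common field acts faithfully on the three-element sets
$E[2]-\{0\}$ and $A[2]-\{0\}$. A group has at most one faithful action on three
points, up to isomorphism. Indeed, for order $1$, $2$, $3$ or $6$, the action
is respectively the trivial one, a fixed point together with a free orbit, a
free orbit, or the action on the cosets of a Sylow $2$-subgroup. So there is an
equivariant bijection between the two sets. Its extension by $0\mapsto0$ is
additive, since the sum of two distinct nonzero points is the third.
\end{proof}

\begin{defn}
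An element $\pi\in\O_F$ is {\em admissible} if $\pi\equiv1\pmod 8$, the ideal
$\pi\O_F$ is prime, and the prime of $K$ below it lies outside $S$ and splits
completely in $F$. For such $\pi$, and $\alpha\in\O_F$ prime to $\pi$, let
$[\alpha/\pi]\in\Ftwo$ be $0$ if $\alpha$ is a square modulo $\pi$, and $1$
otherwise.

A {\em progression} is a set $a+m\O_F$, where $0\ne m\in8\O_K$, and where
$a\in\O_F$ is prime to $m$ and satisfies $a\equiv1\pmod 8$.
\end{defn}

If $\pi$ is admissible, then its conjugates $g\pi$ for $g\in G$ are admissible
and pairwise coprime.

\begin{lem}
\label{classical}
\begin{enumerate}
\item Every progression contains an admissible element.
\item If $\pi$ and $\pi'$ are admissible and coprime, then
$[\pi/\pi']=[\pi'/\pi]$.
\end{enumerate}
\end{lem}

\begin{proof}
By Dirichlet's theorem \cite[Theorem VII.13.2]{neukirch}, the primes of $F$ in
the ray class of $a\O_F$ modulo $m$ have positive Dirichlet density. Each of
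them has a generator in $a+m\O_F$. The primes that lie above $S$ or have
residue degree greater than $1$ over $K$ have density zero. This proves (i).

By quadratic reciprocity \cite[Theorem VI.8.3]{neukirch}, the sign
$(-1)^{[\pi/\pi']+[\pi'/\pi]}$ is the product of the Hilbert symbols
$(\pi,\pi')_w$ over the places $w\mid2\infty$ of $F$. Since $F$ is totally
complex and $\pi\equiv1\pmod8$, the element $\pi$ is a square in each such
$F_w$. This proves (ii).
\end{proof}

\begin{defn}
For admissible $\pi$, we make the convention
$[\pi/\pi]:=\sum_{g\ne1}[g\pi/\pi]$. If $\pi$ and $\pi'$ are admissible, and
either are equal or lie above different primes of $K$, their {\em symbol} is
$$
\symb{\pi}{\pi'}:=\sum_{g\in G}[g\pi/\pi']\,g\ \in\ \Ftwo[G].
$$
We call $\symb{\pi}{\pi}$ the {\em spin} of $\pi$.
\end{defn}

For $b\in\Ftwo[G]$, let $\varepsilon(b)\in\Ftwo$ be the sum of the coefficients
of $b$, and let $b^*$ be the image of $b$ under the linear map
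$g\mapsto g^{-1}$.

\begin{lem}
\label{symmetry}
We have $\varepsilon(\symb{\pi}{\pi})=0$ and
$\symb{\pi'}{\pi}=\symb{\pi}{\pi'}^*$.
\end{lem}

\begin{proof}
The first equality is our convention. For the second we need
$[g\pi'/\pi]=[g^{-1}\pi/\pi']$ for all $g$. This is trivial if $\pi=\pi'$ and
$g=1$. Otherwise both sides equal $[\pi/g\pi']$, the left by Lemma
\ref{classical}(ii) and the right by applying $g$.
\end{proof}


\section{Selmer groups and residue symbols}
In this section, $C$ is either $E$ or $A$, and $V:=C[2]$. Let
$\pi_1,\dots,\pi_n$ be admissible elements lying above distinct primes
$\q_1,\dots,\q_n$ of $K$, and assume that
\begin{equation}
\label{even}
\varepsilon(\symb{\pi_i}{\pi_j})=0\quad\text{for all } i,j.
\end{equation}
Define $d\in K^\times$ and a linear map $B_C:V^n\to V^n$ by
\begin{equation}
\label{dB}
d:=\prod_{i=1}^n\prod_{g\in G}g\pi_i,\qquad
(B_Cx)_j:=\sum_{i=1}^n\symb{\pi_i}{\pi_j}\,x_i .
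\end{equation}
Twisting changes the Galois action on points only by a sign, so we identify
$C^d[2]$ with $V$.

For $\alpha\in F^\times$, let $\chi_\alpha:G_F\to\Ftwo$ be the character of
$F(\sqrt\alpha)/F$. Let $D_j\subset G_K$ be the decomposition group of a prime
of $\overline K$ above $\pi_j$. Since $\q_j$ splits completely in $F$, we have
$D_j\subset G_F$, and therefore $H^1(K_{\q_j},V)=\Hom(D_j,V)$. Since $d$ is a
uniformizer at $\q_j$, we can choose an inertia element $\tau_j\in D_j$ and a
Frobenius element $\phi_j\in D_j$ with
$$
\chi_d(\tau_j)=1,\qquad \chi_d(\phi_j)=0
$$
(replace $\phi_j$ by $\phi_j\tau_j$ if necessary).

\begin{lem}
\label{local}
A class $c\in\Hom(D_j,V)$ is unramified if and only if $c(\tau_j)=0$. It lies
in the Kummer image of $C^d$ if and only if $c(\phi_j)=0$.
\end{lem}

\begin{proof}
As $\q_j\nmid2$, the space $\Hom(D_j,\Ftwo)$ has a basis consisting of $\chi_d$
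and the nontrivial unramified character $\eta$. Hence
$c=\chi_d\cdot c(\tau_j)+\eta\cdot c(\phi_j)$. This gives the first assertion,
and reduces the second to showing that the Kummer image is $\chi_d\cdot V$.

The group $D_j$ fixes $C[4]$, so $\gamma\in D_j$ acts on $C^d[4]$ as
$(-1)^{\chi_d(\gamma)}$. Given $P\in V$, choose $Q\in C^d[4]$ with $2Q=P$. The
Kummer class of $P$ is $\gamma\mapsto\gamma Q-Q=\chi_d(\gamma)P$. Thus the
Kummer image contains $\chi_d\cdot V$, and equality follows from Lemma
\ref{descent}(i).
\end{proof}

\begin{prop}
\label{matrix}
We have $|r_2(C^d)-\dim\ker B_C|\le\kappa_C$, where $\kappa_C$ depends only on
$C$, $K$ and $S$.
\end{prop}

\begin{proof}
Let $H_0\subset H$ be the groups of classes in $H^1(K,V)$ that are unramified
outside $S$ and outside $S\cup\{\q_1,\dots,\q_n\}$, respectively. The curve
$C^d$ has good reduction outside the latter set. By Lemma \ref{descent}(ii) and
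Lemma \ref{local}, the classes satisfying the Selmer conditions of $C^d$ at all
places outside $S$ form the group
$$
R:=\{c\in H: c(\phi_j)=0\text{ for all } j\}.
$$
So $\Sel_2(C^d/K)$ is a subspace of $R$ of codimension at most
$\sum_{v\in S}\dim H^1(K_v,V)$. We will embed $\ker B_C$ in $R$ with
codimension at most $\dim H_0$. Both bounds are finite by Lemma
\ref{descent}(iii) and depend only on $C$, $K$ and $S$, so this will finish
the proof.

For $x\in V^n$, use the corestriction from $H^1(F,V)=\Hom(G_F,V)$ to define
$$
c_x:=\cores_{F/K}\Big(\sum_i\chi_{\pi_i}\cdot x_i\Big)\in H^1(K,V).
$$
Corestriction followed by restriction is the sum of the $G$-conjugates
\cite[Corollary 1.5.7]{NSW}, so
$$
c_x|_{G_F}=\sum_{i,g}\chi_{g\pi_i}\cdot gx_i .
$$
Inertia groups outside $S$ are contained in $G_F$, so this formula shows that
$c_x\in H$.

Fix $j$. For $(i,g)\ne(j,1)$, the element $g\pi_i$ is a unit at $\pi_j$, and so
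$$
\chi_{g\pi_i}(\tau_j)=0,\qquad \chi_{g\pi_i}(\phi_j)=[g\pi_i/\pi_j].
$$
The values for $(i,g)=(j,1)$ are then determined by
$\sum_{i,g}\chi_{g\pi_i}=\chi_d$. From $\chi_d(\tau_j)=1$ we get
$\chi_{\pi_j}(\tau_j)=1$. From $\chi_d(\phi_j)=0$ we get
$\chi_{\pi_j}(\phi_j)=[\pi_j/\pi_j]$, because $\sum_{i,g}[g\pi_i/\pi_j]=0$ by
\eqref{even}. Therefore
$$
c_x(\tau_j)=x_j,\qquad c_x(\phi_j)=(B_Cx)_j .
$$
By Lemma \ref{local}, the map $H\to V^n$ given by $c\mapsto(c(\tau_j))_j$ has
kernel $H_0$. The first equality says that $x\mapsto c_x$ is a section of this
map, so $W:=\{c_x:x\in V^n\}$ has codimension $\dim H_0$ in $H$. The second
equality identifies $\ker B_C$ with $W\cap R$, which has codimension at most
$\dim H_0$ in $R$.
\end{proof}


\section{Equal spins and prescribed symbols}
In this section, we show that the symbols between different primes can be
chosen freely while the spin is held fixed.

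\begin{prop}
\label{primes}
There exists $s\in\Ftwo[G]$, with $\varepsilon(s)=0$ and $s^*=s$, that has the
following property. For any $n$ and any elements $b_{ij}\in\Ftwo[G]$
$(1\le i<j\le n)$, there are admissible $\pi_1,\dots,\pi_n$ above distinct
primes of $K$ such that
$$
\symb{\pi_j}{\pi_j}=s\ \text{ for all } j,\qquad
\symb{\pi_i}{\pi_j}=b_{ij}\ \text{ for all } i<j.
$$
\end{prop}

\begin{proof}
For a progression $X$, let $\Sigma(X)$ be the set of spins of the admissible
elements of $X$. It is a subset of the finite set $\Ftwo[G]$, and it is
nonempty by Lemma \ref{classical}(i). Choose $X=a+m\O_F$ with $|\Sigma(X)|$
minimal, and fix $s\in\Sigma(X)$. Lemma \ref{symmetry} gives $\varepsilon(s)=0$
and $s^*=s$. By minimality, every progression $Y\subset X$ has
$\Sigma(Y)=\Sigma(X)$, and so contains an admissible element of spin $s$.

Suppose that $\pi_1,\dots,\pi_{j-1}\in X$ have been chosen. The elements
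$g\pi_i$, for $g\in G$ and $i<j$, are pairwise coprime. They are also prime to
$m$, because $\pi_i$ is prime to $m$ and $G$ fixes $m$. Their residue fields
have odd order, and so contain nonsquares. By the Chinese remainder theorem,
there is $a'\in X$, prime to all these $g\pi_i$, with
$$
\sum_{g\in G}[a'/g\pi_i]\,g=b_{ij}\quad\text{for all } i<j.
$$
Put $m':=m\prod_{i<j}\prod_g g\pi_i\in8\O_K$. Then $a'+m'\O_F$ is a progression
inside $X$, so it contains an admissible $\pi_j$ of spin $s$. Being prime to
$m'$, the element $\pi_j$ lies above a new prime of $K$. By Lemma
\ref{classical}(ii),
$$
[g\pi_i/\pi_j]=[\pi_j/g\pi_i]=[a'/g\pi_i]
$$
for all $g\in G$ and $i<j$. Hence $\symb{\pi_i}{\pi_j}=b_{ij}$.
\end{proof}


\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{formula}]
We write $\sigma$ also for its image in $G$. Apply Proposition \ref{primes}
with
$$
b_{12}=b_{34}=\dots=b_{n-1,n}=s+1+\sigma,
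$$
and with $b_{ij}=s$ for all other $i<j$. By Lemma \ref{symmetry} and the
equality $s^*=s$, the symbols of the resulting elements are
$$
\symb{\pi_{2k-1}}{\pi_{2k}}=s+1+\sigma,\qquad
\symb{\pi_{2k}}{\pi_{2k-1}}=s+1+\sigma^{-1}\qquad(1\le k\le n/2),
$$
and $\symb{\pi_i}{\pi_j}=s$ for every other pair $(i,j)$, including $i=j$. In
particular \eqref{even} holds. Define $d$ and $B_C$ by \eqref{dB}, and note
that $d$ does not depend on $C\in\{E,A\}$.

Let $Z\subset C[2]^n$ be the subspace of codimension $2$ defined by
$\sum_ix_i=0$. For $x\in Z$, the terms of $B_Cx$ involving $s$ cancel, leaving
$$
(B_Cx)_{2k}=(1+\sigma)x_{2k-1},\qquad (B_Cx)_{2k-1}=(1+\sigma^{-1})x_{2k}.
$$
Thus $\ker B_C$ and $(C[2]^\sigma)^n$ have the same intersection with $Z$, so
their dimensions differ by at most $2$. By Proposition \ref{matrix}, the
theorem holds with $\kappa=2+\max(\kappa_E,\kappa_A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{onesided} and Theorem \ref{main}]
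If $K(A[2])\not\subset K(E[2])$, then some $\sigma\in G_K$ acts trivially on
$E[2]$ and nontrivially on $A[2]$. So $\dim E[2]^\sigma=2$ and
$\dim A[2]^\sigma\le1$. For every even $n>0$, Theorem \ref{formula} gives $d$
with
$$
r_2(E^d)-r_2(A^d)\ge n-2\kappa.
$$
This proves the corollary. If $E$ and $A$ are $2$-Selmer near-companions, then
applying the corollary to $(E,A)$ and to $(A,E)$ shows that $K(E[2])=K(A[2])$.
Lemma \ref{fields} now gives $E[2]\cong A[2]$.
\end{proof}

\begin{rem}
\label{signed}
Suppose that $M:=K(E[2])$ and $M':=K(A[2])$ are different. If
$[M:K]\le[M':K]$, then $M'\not\subset M$. By Corollary \ref{onesided}, the
difference $r_2(E^d)-r_2(A^d)$ then exceeds any given bound for infinitely many
square classes $d$. If the two degrees are both $2$ or both divisible by $3$,
then neither field contains the other, since $S_3$ has no quotient of order
$3$. In that case the same conclusion holds for the difference and for its
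negative. These two statements are \cite[Theorems 3 and 4]{yu}.
\end{rem}


\end{document}
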